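\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tb}{\bar\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A symmetric form of the generalized Hoffman bound\\ and the optimality of the Lov\'asz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\mu_1\ge\ldots\ge\mu_n$ be the adjacency eigenvalues of a graph. {\sc Wocjan} and {\sc Elphick} proved that the chromatic number $\chi$ is at least $h=1+\max_m\{\sum_{i=1}^m\mu_i/-\sum_{i=1}^m\mu_{n-i+1}\}$. We improve both sides of this inequality.

First, we prove that $\chi\ge\tb\ge\sigma\ge h$, where $\tb$ is the Lov\'asz number of the complement and $\sigma$ is computed from the eigenvalues by a linear program over symmetric doubly stochastic matrices. The bound $\sigma$ also contains the {\sc Ando} and {\sc Lin} bound and a version of it for partial sums of squares. It can be of order $h^2$.

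Second, we prove that $\tb$ is the best possible replacement for $\chi$. It is the smallest parameter that is monotone under homomorphisms and at least $h$ on all unweighted graphs. In contrast, $h$ is unbounded on graphs with vector chromatic number close to $2$.

Third, {\sc Coutinho} and {\sc Higino} recently showed that $\mu_1$ is offset by at most $\lceil\tb\rceil-1$ negative eigenvalues. We disprove the extension to $m$ eigenvalues. For all $t>4$ and all $\lambda$, there are graphs with $\tb\le t$ in which the $m$ largest eigenvalues outweigh the $\lambda m$ most negative ones by any prescribed factor less than $t-2$. The factor can never exceed $t-1$.
\end{abstract}

\section{Introduction}

The eigenvalues of a graph are easy to compute and can certify that it has no coloring with few colors. A certificate of this kind can be improved in two ways. One can extract a larger number from the same eigenvalues, or one can show that the number bounds a parameter smaller than the chromatic number $\chi$. This paper does both for the generalized {\sc Hoffman} bound, and determines exactly how far the second improvement can go.

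Throughout, $G=(V,E)$ is a graph with $n$ vertices, at least one edge, and adjacency matrix $A=A_G$. A \emph{weighted adjacency matrix} of $G$ is a nonzero self-adjoint matrix $W$ with $W_{uv}=0$ whenever $uv\notin E$. We write $\mu=(\mu_1,\ldots,\mu_n)^T$ for its eigenvalues in non-increasing order. They sum to zero.

{\sc Hoffman} \cite{Hoffman} proved that $\chi\ge1-\mu_1/\mu_n$. The main theorem of {\sc Wocjan} and {\sc Elphick} \cite{WE}, which has its origin in \cite{WJB}, is the generalization
\begin{equation}\label{eq:WE}
\chi\ \ge\ h(W):=1+\max_{m=1,\ldots,n-1}\left\{\frac{\sum_{i=1}^m\mu_i}{-\sum_{i=1}^m\mu_{n-i+1}}\right\}.
\end{equation}
They also conjectured that $\chi\ge1+S^+/S^-$, where $S^+$ and $S^-$ denote the sums of $\mu_i^2$ over the positive and over the negative eigenvalues. {\sc Ando} and {\sc Lin} \cite{AL} proved the conjecture.

Much of the later work replaces $\chi$ by smaller parameters. Let $\chi_v$ be the vector chromatic number and let $\tb(G)=\vartheta(\overline G)$ be the Lov\'asz number of the complement. Then $\chi_v\le\tb\le\chi$. Moreover, $\tb$ is at most the projective rank, and hence at most the orthogonal rank and the fractional and quantum chromatic numbers \cite{KMS,MR}. The results closest to ours are the following.
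\begin{itemize}
\item For $W=A$, the {\sc Hoffman} bound and the bound $1+S^+/S^-$ hold for $\chi_v$, by theorems of {\sc Bilu} \cite{Bilu} and of {\sc Coutinho}, {\sc Spier} and {\sc Zhang} \cite{CSZ}.
\item {\sc Elphick}, {\sc Tang} and {\sc Zhang} \cite{ETZ} bound the projective rank from below by $1+(\mathcal E_p^\pm/\mathcal E_p^\mp)^{1/|p-1|}$ for $0\le p\ne1$. Here $\mathcal E_p^\pm$ is the sum of $|\mu_i|^p$ over the eigenvalues of the given sign.
\item Let $\kappa$ be the least $k$ with $\mu_1+\sum_{i=1}^k\mu_{n-i+1}\le0$. {\sc Coutinho} and {\sc Higino} \cite{CH} proved that the strong {\sc Hoffman} bound $1+\kappa$ is at most $\lceil\tb\rceil$.
\end{itemize}

In terms of majorization, $h(W)=1+1/\rho$ for the largest $\rho$ such that $D\mu=-\rho\mu$ for some doubly stochastic matrix $D$. Our bound requires $D$ to be symmetric:
\[
\sigma(W):=1+\frac1{\max\{\rho: D\mu=-\rho\mu\mbox{ for some symmetric doubly stochastic }D\}}.
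\]
The maximum is a linear program in the entries of $D$ and $\rho$. It is positive, as $D=(J-I)/(n-1)$ shows, where $J$ is the all-one matrix.

\begin{theorem}\label{thm:main}
Every weighted adjacency matrix $W$ of $G$ satisfies
\[
\chi(G)\ \ge\ \tb(G)\ \ge\ \sigma(W)\ \ge\ h(W).
\]
\end{theorem}

Symmetry yields explicit bounds that use different numbers of eigenvalues from the two ends of the spectrum.

\begin{theorem}\label{thm:explicit}
Suppose that $\mu_m>0>\mu_{n-k+1}$. Then
\begin{align}
\sigma(W)&\ge1+\frac{\frac1m\sum_{i=1}^m\mu_i}{-\frac1k\sum_{i=1}^k\mu_{n-i+1}}
&&\mbox{if}\quad\sum_{i=1}^m\mu_i\ge-k\mu_n,\label{eq:means}\\
\sigma(W)&\ge1+\frac{\sum_{i=1}^m\mu_i^2}{\sum_{i=1}^k\mu_{n-i+1}^2}
&&\mbox{if}\quad\sum_{i=1}^m\mu_i\le-\sum_{i=1}^k\mu_{n-i+1}.\label{eq:squares}
\end{align}
\end{theorem}

For $k\ge m$, the bound (\ref{eq:means}) is at least as large as the $m$th bound in (\ref{eq:WE}). Using all nonzero eigenvalues in (\ref{eq:squares}) gives $1+S^+/S^-$. Thus $\sigma$ contains both the theorem and the conjecture of \cite{WE}. We will see graphs for which (\ref{eq:squares}) is about $s^2$, while every earlier spectral bound listed above is at most $s+2$.

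One would like to go further in two respects. The first is to replace $\tb$ by $\chi_v$, as in {\sc Bilu}'s theorem for $m=1$, or by some parameter in between. This is impossible, even without weights. Write $H\to G$ if there is a homomorphism from $H$ to $G$. Call a parameter $f$ \emph{monotone} if $H\to G$ implies $f(H)\le f(G)$. The Lov\'asz number $\tb$ and all the chromatic numbers and ranks named above are monotone.

\begin{theorem}\label{thm:least}
For every graph $G$,
\[
\tb(G)=\sup_{H\to G}h(A_H)=\sup_{H\to G}\sigma(A_H).
\]
Hence a monotone parameter $f$ satisfies $f(G)\ge h(A_G)$ for all $G$ if and only if $f\ge\tb$.
\end{theorem}

\begin{theorem}\label{thm:vector}
For every $t>2$, $h(A_G)$ is unbounded on the graphs $G$ with $\chi_v(G)\le t$.
\end{theorem}

The second is to extend the theorem of {\sc Coutinho} and {\sc Higino} to all $m$. For a self-adjoint matrix $X$, let $\Lambda_m(X)$ be the sum of its $m$ largest positive eigenvalues, or of all of them if there are fewer than $m$. The natural extension reads
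\begin{equation}\label{eq:strong}
\Lambda_m(A)\le\Lambda_{\lambda m}(-A)\quad\mbox{for all }m,\qquad\mbox{where }\lambda=\lceil\tb\rceil-1.
\end{equation}
Our last theorem, which has the longest proof, shows that (\ref{eq:strong}) fails for every function $\lambda$ of $\tb$. In fact, for $t>4$ the additional eigenvalues improve the constant $t-1$ given by Theorem~\ref{thm:main} by at most one.

\begin{theorem}\label{thm:window}
For $t>2$ and a positive integer $\lambda$, let $R(t,\lambda)$ be the supremum of $\Lambda_m(A_G)/\Lambda_{\lambda m}(-A_G)$ over all $m\ge1$ and all graphs $G$ with $\tb(G)\le t$. Then $1<R(t,\lambda)\le t-1$. If $t>4$, then
\[
t-2\ \le\ R(t,\lambda)\ \le\ t-1.
\]
\end{theorem}

Section~\ref{sec:symmetric} proves Theorems~\ref{thm:main} and~\ref{thm:explicit}. Section~\ref{sec:least} shows how to remove weights and proves Theorem~\ref{thm:least}. Section~\ref{sec:window} contains the constructions for Theorems~\ref{thm:vector} and~\ref{thm:window}. Section~\ref{sec:performance} compares $\sigma$ with the earlier bounds.

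\section{Symmetric generalized {\sc Hoffman} bound}\label{sec:symmetric}

\subsection{Sign reversal by a Schur product}

We denote the Schur (entrywise) product by $*$. A \emph{correlation matrix} is a real positive semidefinite matrix with unit diagonal. We use two descriptions of $\tb$.
\begin{itemize}
\item[(L1)] $\tb(G)$ is the least $t>1$ for which there is a correlation matrix $C$ with $C_{uv}=-1/(t-1)$ for all $uv\in E$ \cite[Section~8]{KMS}. Requiring only $C_{uv}\le-1/(t-1)$ defines $\chi_v(G)$.
\item[(L2)] $\tb(G)$ is the maximum of $1-\mu_1/\mu_n$ over the real weighted adjacency matrices of $G$ \cite[Theorem~6]{Lovasz}.
\end{itemize}

{\sc Wocjan} and {\sc Elphick} reverse the sign of $W$ with diagonal unitary matrices built from a coloring. A symmetrized doubly stochastic matrix already appears in their proof of $\chi\ge S^+/S^-$. We use the Schur product with the matrix in (L1) instead. That such a product acts doubly stochastically on spectra is due to {\sc Bapat} and {\sc Sunder} \cite{BS}, and this fact alone gives $\tb\ge h$.

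\begin{proof}(Theorem~\ref{thm:main})
Let $\rho=1/(\tb-1)$ and let $C$ be as in (L1), so that $C*W=-\rho W$. Write $C=\sum_sc_sc_s^T$ with real vectors $c_s$, and put $K_s=\mathrm{diag}(c_s)$. Then
\[
\sum_sK_s^2=I,\qquad\sum_sK_sWK_s=-\rho W.
\]
Let $v_1,\ldots,v_n$ be orthonormal eigenvectors of $W$ for $\mu_1,\ldots,\mu_n$, and set
\[
D_{ij}=\sum_s|v_i^\dagger K_sv_j|^2.
\]
The matrix $D$ is nonnegative, and it is symmetric because each $K_s$ is self-adjoint. Furthermore,
\[
\sum_jD_{ij}=\sum_sv_i^\dagger K_s^2v_i=1,\qquad
\sum_jD_{ij}\mu_j=\sum_sv_i^\dagger K_sWK_sv_i=-\rho\mu_i.
\]
Hence $\sigma(W)\le\tb$.

For any $\rho>0$, there is a doubly stochastic $D$ with $D(-\mu)=\rho\mu$ if and only if $\rho\mu$ is majorized by $-\mu$ \cite[Theorem~II.1.10]{Bhatia}. This means that $\rho\sum_{i=1}^m\mu_i\le-\sum_{i=1}^m\mu_{n-i+1}$ for all $m<n$, that is, $1+1/\rho\ge h(W)$. Hence $\sigma(W)\ge h(W)$.
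\end{proof}

\subsection{Proof of the explicit bounds}

We write $y_+=\max\{y,0\}$.

\begin{lemma}\label{lem:threshold}
Let $D$ be symmetric and doubly stochastic with $D\mu=-\rho\mu$ and $\rho>0$. For every $a\ge0$,
\[
\sum_{\mu_i>0}\mu_i(\rho\mu_i-a)_+\le\sum_{\mu_j<0}|\mu_j|\,(|\mu_j|-a)_+.
\]
\end{lemma}

\begin{proof}
Put $g_j=(-\mu_j-a)_+$ and $T_i=\sum_jD_{ij}(\mu_i-\mu_j)g_j$. By symmetry, $\sum_iD_{ij}\mu_i=-\rho\mu_j$, so
\[
\sum_iT_i=(1+\rho)\sum_j(-\mu_j)g_j.
\]
If $\mu_i>0$, the function $y\mapsto(\mu_i+y)(y-a)_+$ is convex on $\R$. The points $y=-\mu_j$ have mean $\rho\mu_i$ under the weights $D_{ij}$. Jensen's inequality therefore gives
\[
T_i\ge(1+\rho)\mu_i(\rho\mu_i-a)_+.
\]
For the remaining rows, we use that $g_j$ is a non-increasing function of $\mu_j$ that vanishes when $\mu_j>0$. By symmetry again,
\[
\sum_{\mu_i\le0}T_i=\frac12\sum_{\mu_i,\mu_j\le0}D_{ij}(\mu_i-\mu_j)(g_j-g_i)\ge0.
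\]
The three displays prove the lemma.
\end{proof}

\begin{proof}(Theorem~\ref{thm:explicit})
Let $\rho=1/(\sigma(W)-1)$, $\nu_j=-\mu_{n-j+1}$ and $S=\sum_{i=1}^m\mu_i$. Lemma~\ref{lem:threshold} with $a=\nu_k$ implies
\[
\rho\sum_{i=1}^m\mu_i^2\le aS+\sum_{j=1}^k\nu_j(\nu_j-a).
\]
If $S\le\sum_{j=1}^k\nu_j$, the right side is at most $\sum_{j=1}^k\nu_j^2$, which gives (\ref{eq:squares}). If $S\ge k\nu_1$, the right side is at most
\[
aS+\frac Sk\sum_{j=1}^k(\nu_j-a)=\frac Sk\sum_{j=1}^k\nu_j.
\]
The left side is at least $\rho S^2/m$ by the Cauchy--Schwarz inequality, which gives (\ref{eq:means}).
\end{proof}

\section{Optimality of the Lov\'asz number}\label{sec:least}

\subsection{Sums of eigenvalues and matrix norms}

Let $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ be the operator, trace and Frobenius norms. By Ky Fan's maximum principle, $\Lambda_m(X)$ is the maximum of $\tr(XP)$ over the orthogonal projectors $P$ of rank at most $m$. So $\Lambda_m$ is subadditive, and
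\begin{equation}\label{eq:perturb}
|\Lambda_m(X)-\Lambda_m(Y)|\le\min\{\|X-Y\|_1,\ m\|X-Y\|\}.
\end{equation}
For a correlation matrix $C$, the map $X\mapsto C*X$ preserves the trace and positive semidefiniteness. Splitting a self-adjoint $X$ into its positive and negative parts gives
\begin{equation}\label{eq:schur}
\|C*X\|_1\le\|X\|_1.
\end{equation}
Finally, for every $m\ge1$,
\begin{equation}\label{eq:hLambda}
h(W)\ge1+\Lambda_m(W)/\Lambda_m(-W).
\end{equation}
To see this, evaluate (\ref{eq:WE}) at the smaller of $m$ and the number of positive eigenvalues.

\subsection{Conversion of weighted graphs into unweighted graphs}

\begin{lemma}\label{lem:unweight}
Let $W$ be a real weighted adjacency matrix of $G$. There are graphs $H_d\to G$, indexed by the odd integers $d$, and numbers $c_d>0$, such that for every fixed $k$ and both signs,
\[
\lim_{d\to\infty}c_d\,\Lambda_{kd}(\pm A_{H_d})=\Lambda_k(\pm W).
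\]
\end{lemma}

\begin{proof}
We may assume that $|W_{uv}|\le1$. Let $M$ be the matrix with entries $2^{-d}\,\mathrm{sgn}\langle x,y\rangle$ for $x,y\in\{\pm1\}^d$. Its eigenvalues are the Fourier coefficients of the majority function, one for each $S\subseteq\{1,\ldots,d\}$. They depend only on $|S|$, they vanish for even $|S|$, and their squares sum to $1$. For $|S|=1$ the coefficient is
\[
\alpha=2^{1-d}\binom{d-1}{(d-1)/2}\sim\sqrt{\frac2{\pi d}}.
\]
For $3\le|S|\le d-2$ its modulus is at most $\binom d2^{-1/2}$, and there is only one set with $|S|=d$. Hence $M=\alpha P+M'+M''$, where $P$ is an orthogonal projector of rank $d$, $\|M'\|=O(1/d)$ and $\|M''\|_1\le1$.

Form a random graph $H$ on $V\times\{\pm1\}^d$. For $uv\in E$, join $(u,x)$ and $(v,y)$ with probability $(1+W_{uv}\,\mathrm{sgn}\langle x,y\rangle)/2$, independently for different pairs. Then $H\to G$ and
\[
2^{1-d}\,\E A_H=A_G\otimes2^{-d}J+W\otimes M.
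\]
Let $Z=A_H-\E A_H$. A closed walk $v_1v_2v_3v_4$ contributes to $\E\,\tr(Z^4)$ only if $v_1=v_3$ or $v_2=v_4$. Thus $\E\,\tr(Z^4)\le2(n2^d)^3$, and some outcome $H_d$ has $2^{-d}\|Z\|=O(2^{-d/4})$.

It follows that $2^{1-d}A_{H_d}$ is the sum of $\alpha W\otimes P$, a matrix of operator norm $O(1/d)$, and a matrix of trace norm $O(1)$. By (\ref{eq:perturb}),
\[
2^{1-d}\Lambda_{kd}(\pm A_{H_d})=\alpha d\,\Lambda_k(\pm W)+O(1).
\]
Since $\alpha d\to\infty$, we can take $c_d=2^{1-d}/(\alpha d)$.
\end{proof}

\begin{proof}(Theorem~\ref{thm:least})
If $H\to G$, then $h(A_H)\le\sigma(A_H)\le\tb(H)\le\tb(G)$. Conversely, let $W$ attain the maximum in (L2). Lemma~\ref{lem:unweight} with $k=1$ and (\ref{eq:hLambda}) give $\liminf_d h(A_{H_d})\ge\tb(G)$. If $f$ is monotone and at least $h$ on all graphs, then $f(G)\ge f(H_d)\ge h(A_{H_d})$, so $f(G)\ge\tb(G)$. The other implication is Theorem~\ref{thm:main}.
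\end{proof}

\section{Limits on the use of more negative eigenvalues}\label{sec:window}

The construction has two steps. We first find a matrix with a very unbalanced spectrum that is supported on nearly antipodal pairs of binary strings. Its graph has $\chi_v$ close to $2$. To control $\tb$, the inner products on the edges must all be equal. We achieve this by appending coordinates over a large alphabet, and we compute the effect on the spectrum.

\subsection{Unbalanced spectra on nearly antipodal strings}

Given strings $y_1,\ldots,y_n\in\{\pm1\}^N$, not necessarily distinct, let $b_{uv}$ be the number of positions in which $y_u$ and $y_v$ agree, and let $B=(b_{uv})$.

\begin{lemma}\label{lem:antipodal}
Let $0<\eps<1/2$ and let $\lambda$ be a positive integer. There are positive integers $m$, $n$ and $N\ge1/\eps$, strings $y_1,\ldots,y_n\in\{\pm1\}^N$, and a real symmetric $n\times n$ matrix $X$ such that
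\begin{itemize}
\item[(a)] $X_{uv}=0$ unless $b_{uv}\le\eps N$;
\item[(b)] $\|X\|_1\le2+\eps$, $\ \Lambda_m(X)\ge1-\eps$ and $\Lambda_{\lambda m}(-X)\le\eps$;
\item[(c)] $\|(B/N)*X-X/2\|_1\le\eps$.
\end{itemize}
\end{lemma}

The proof uses Krawtchouk polynomials in the asymptotic regime familiar from the linear programming bound for codes \cite{MRRW}. It also uses Runge's theorem \cite[Chapter~13]{Rudin}: a function holomorphic near a compact subset of the plane with connected complement is a uniform limit of polynomials on that set.

\begin{proof}
Let $\delta=\eps/6$. For a Laurent polynomial $p(z)=\sum_ip_iz^i$, put $|p|_1=\sum_i|p_i|$.

\medskip\noindent\emph{Step 1: choice of parameters.}
Fix integers $L\ge\lambda/\delta$ and $K\ge32L^3/\delta^2$, and let
\[
a(z)=1-\frac1L\sum_{i=1}^Lz^{2i}.
\]
The binomial coefficients are unimodal, so $|((z+z^{-1})/2)^j(1-z^2)|_1=O(j^{-1/2})$. Since $1-z^2$ divides $a$, we can fix an odd $j$ with $|((z+z^{-1})/2)^ja|_1<\delta$. For $0<\gamma<1/2$ and $0<\theta_0<\pi$, put
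\[
w(z)=\gamma z+(1-\gamma)z^{-1},\qquad r=\sqrt{\frac\gamma{1-\gamma}}<1,\qquad\xi=2\sqrt{\gamma(1-\gamma)}\cos\theta_0.
\]
Fix $\gamma$ and $\theta_0$ so close to $1/2$ and $\pi$ that
\begin{equation}\label{eq:params}
|w^ja|_1<\delta,\qquad r^{4L}>1/2,\qquad(1+\xi^j)/2\le\eps.
\end{equation}

The disc $|z|\le r^{-1/2}$ and the arc $\{e^{\mathrm i\theta}/r:|\theta|\le\theta_0\}$ are disjoint, and their union has connected complement. Apply Runge's theorem to the function equal to $a$ near the disc and to $0$ near the arc. The disc has radius greater than $1$, so by Cauchy's estimates uniform approximation on it implies approximation in $|\cdot|_1$. We obtain a polynomial $c$ with
\begin{equation}\label{eq:runge}
|c-a|_1<\delta,\qquad|c(e^{\mathrm i\theta}/r)|^2\le\delta^2/K\quad\mbox{for }|\theta|\le\theta_0.
\end{equation}
Replacing $c(z)$ by $(c(z)+\overline{c(\bar z)})/2$, we may assume that its coefficients are real.

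\medskip\noindent\emph{Step 2: functions on the cube.}
All the choices above are now fixed, and we let $d\to\infty$. For $x\in\{\pm1\}^d$, let $x^S$ be the product of the coordinates in $S$, and define
\[
\phi_i(x)=\binom di^{-1}\sum_{|S|=i}x^S.
\]
These functions are orthogonal under the uniform distribution. They satisfy $\E\phi_i^2=\binom di^{-1}$ and
\[
\phi_1\phi_i=\frac id\,\phi_{i-1}+\Big(1-\frac id\Big)\phi_{i+1}.
\]
Let $k=\lfloor\gamma d\rfloor$ and $m=\binom dk$. For a real Laurent polynomial $p$, let $f_p=\sum_ip_i\phi_{k-i}$. For fixed $p$ and $s$, the recurrence gives
\begin{equation}\label{eq:mult}
\phi_1^sf_p=f_{p'},
\end{equation}
where the exponents of $p'$ lie in a fixed finite range and its coefficients converge to those of $w^sp$.

For fixed $i$ we have $m/\binom d{k-i}\to r^{-2i}$. Also $w(e^{\mathrm i\theta}/r)=2\sqrt{\gamma(1-\gamma)}\cos\theta$. By orthogonality and Parseval's identity, for every integer $s\ge0$,
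\[
m\,\E[\phi_1^sf_c^2]\ \longrightarrow\ \sum_i(w^sc)_i\,c_i\,r^{-2i}
=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(2\sqrt{\gamma(1-\gamma)}\cos\theta\Big)^s|c(e^{\mathrm i\theta}/r)|^2\,d\theta.
\]
The two sides are the moments of finite measures on $[-1,1]$, so these measures converge weakly. The limit has no atoms, so the masses of $[\xi,1]$ converge as well. This interval corresponds to $|\theta|\le\theta_0$. By (\ref{eq:runge}) and $\theta_0<\pi$, for large $d$ we have
\begin{equation}\label{eq:offband}
\E\big[f_c^2\,1_{\{\phi_1\ge\xi\}}\big]\le\frac{\delta^2}{Km}.
\end{equation}

\medskip\noindent\emph{Step 3: sampling.}
Let $n=Km$ and choose $x_1,\ldots,x_n\in\{\pm1\}^d$ independently and uniformly. For a function $f$ on the cube, let $[f]$ be the matrix with entries $f(x_ux_v)/n$, where $x_ux_v$ is the coordinatewise product. Each $[\phi_i]$ is positive semidefinite with trace $1$, so $\|[f_p]\|_1\le|p|_1$. Define
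\[
X=\big[f_c\,1_{\{\phi_1<\xi\}}\big].
\]
The diagonal of $[f_c]-X$ has trace norm $|c(1)|$, which is less than $\delta$ because $a(1)=0$. Its off-diagonal part $Z$ satisfies $\E\|Z\|_2^2\le\delta^2/n$ by (\ref{eq:offband}), so $\E\|Z\|_1\le\delta$. Together with $\|[f_c]-[f_a]\|_1<\delta$, this gives
\[
\E\|X-[f_a]\|_1\le3\delta.
\]

Next we write $[f_a]=Q\Delta Q^T$. The matrix $Q$ has entries $x_u^S/\sqrt n$, and its columns are indexed by the sets $S$ of sizes $k,k-2,\ldots,k-2L$. There are $\ell\le2Lm\le n$ such sets. The matrix $\Delta$ is diagonal, with $m$ entries $1/m$, and with $\binom d{k-2i}$ entries $-1/(L\binom d{k-2i})$ for each $i=1,\ldots,L$. By (\ref{eq:params}), for large $d$ the negative entries have modulus at most $2/(Lm)$. Hence
\begin{equation}\label{eq:Delta}
\|\Delta\|=1/m,\qquad\|\Delta\|_1=2,\qquad\Lambda_m(\Delta)=1,\qquad\Lambda_{\lambda m}(-\Delta)\le2\delta.
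\end{equation}
The functions $x^S$ are orthonormal, so $\E\|Q^TQ-I\|_2^2\le\ell^2/n$. Take a polar decomposition $Q=U(Q^TQ)^{1/2}$ with $U^TU=I$. Then $\|Q-U\|_2\le\|Q^TQ-I\|_2$ and $\|Q\|_2=\|U\|_2=\sqrt\ell$. Therefore
\[
\E\|Q\Delta Q^T-U\Delta U^T\|_1\le2\sqrt\ell\,\|\Delta\|\,\E\|Q-U\|_2\le\frac{2\ell^{3/2}}{m\sqrt n}\le\sqrt{\frac{32L^3}K}\le\delta.
\]
Fix a sample for which
\[
\|X-[f_a]\|_1+\|[f_a]-U\Delta U^T\|_1\le4\delta.
\]
Now (b) follows from (\ref{eq:perturb}) and (\ref{eq:Delta}).

\medskip\noindent\emph{Step 4: the strings.}
Let $y_u=x_u^{\otimes j}$ and $N=d^j$. Then $B/N=(J+C)/2$, where $C$ is the correlation matrix with entries $\phi_1(x_ux_v)^j$. Since $j$ is odd, (a) follows from the last inequality in (\ref{eq:params}). By (\ref{eq:schur}), (\ref{eq:mult}) and the first inequality in (\ref{eq:params}), for large $d$,
\[
\|C*X\|_1\le\|X-[f_a]\|_1+\|[\phi_1^jf_a]\|_1\le5\delta.
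\]
This proves (c).
\end{proof}

\begin{proof}(Theorem~\ref{thm:vector})
Apply Lemma~\ref{lem:antipodal} with $\lambda=1$, and join $u$ and $v$ when $b_{uv}\le\eps N$. The vectors $y_u/\sqrt N$ show that this graph has $\chi_v\le1+1/(1-2\eps)$. It has $X$ as a weighted adjacency matrix. The graphs $H_d$ of Lemma~\ref{lem:unweight} obey the same bound on $\chi_v$, and $\liminf_dh(A_{H_d})\ge1/\eps$ by (b) and (\ref{eq:hLambda}). Let $\eps\to0$.
\end{proof}

For $t\ge3$, Theorem~\ref{thm:vector} also follows from Theorem~\ref{thm:least} and the graphs with $\chi_v\le3$ and unbounded $\tb$ given by {\sc Balla}, {\sc Janzer} and {\sc Sudakov} \cite{BJS}.

\subsection{Making the inner products equal}

For $s\ge0$, let $B_s$ be the matrix with entries $b_{uv}(b_{uv}-1)\cdots(b_{uv}-s+1)$.

\begin{lemma}\label{lem:equalize}
Let $y_1,\ldots,y_n\in\{\pm1\}^N$, and let $T$ and $M$ be integers with $0\le T<N/2$ and $M>T$. Let $X\ne0$ be a real symmetric matrix with $X_{uv}=0$ unless $b_{uv}\le T$. Put
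\[
\tau=\frac12\sum_{s=1}^T\frac{\|B_s*X\|_1}{(M-T+1)\cdots(M-T+s)}.
\]
For $q\ge2$ there are graphs $G_q$, real weighted adjacency matrices $W_q$ of $G_q$, and positive integers $e_q$ such that, for every fixed $k\ge1$ and both signs,
\[
\tb(G_q)\le1+\frac{N+2M}{N-2T},\qquad\lim_{q\to\infty}\Lambda_{ke_q}(\pm W_q)=\Lambda_k(\pm X)+\tau.
\]
\end{lemma}

\begin{proof}
For $z,z'\in\{1,\ldots,q\}^M$, let $a(z,z')$ be the number of positions in which they agree. The vertices of $G_q$ are the pairs $(u,z)$, and $(u,z)$ is adjacent to $(v,z')$ when
\[
b_{uv}+a(z,z')=T.
\]
The matrix with entries $\langle y_u,y_v\rangle+2a(z,z')$ is positive semidefinite. It equals $N+2M$ on the diagonal and $2T-N$ on the edges. So (L1) gives the bound on $\tb(G_q)$.

Let $F_a$ be the zero-one matrix of the pairs with $a(z,z')=a$. For an indeterminate $x$,
\[
\sum_ax^aF_a=(J+(x-1)I)^{\otimes M}.
\]
For $i=0,\ldots,M$, let $U_i$ be the span of the tensors with $i$ factors orthogonal to the all-one vector $\one$ and all other factors equal to $\one$. It has dimension $d_i=\binom Mi(q-1)^i$, and the matrix above acts on it as the scalar $(x-1)^i(x+q-1)^{M-i}$. Hence, as $q\to\infty$, $F_a$ acts on $U_i$ as the scalar
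\[
(q-1)^{M-i}\left((-1)^{i-a}\binom ia+O(1/q)\right).
\]

Let $X^{(b)}$ agree with $X$ on the pairs with $b_{uv}=b$ and vanish elsewhere. Put $e_q=d_T$ and
\[
W_q=\frac1{\binom MT(q-1)^M}\sum_{b=0}^T(-1)^b\binom Tb^{-1}X^{(b)}\otimes F_{T-b}.
\]
This is a weighted adjacency matrix of $G_q$. Its restriction to $\R^n\otimes U_i$ is the direct sum of $d_i$ copies of an $n\times n$ matrix $(Y_i+O(1/q))/d_i$, where
\[
Y_i=(-1)^{T-i}\,\frac{\binom Mi}{\binom MT}\sum_{b=0}^T\frac{\binom i{T-b}}{\binom Tb}\,X^{(b)}.
\]
For $0\le s\le T$ we have
\[
\frac{\binom{T-s}{T-b}}{\binom Tb}=\frac{b(b-1)\cdots(b-s+1)}{T(T-1)\cdots(T-s+1)},\qquad
\frac{\binom M{T-s}}{\binom MT}=\frac{T(T-1)\cdots(T-s+1)}{(M-T+1)\cdots(M-T+s)}.
\]
Consequently
\[
Y_T=X,\qquad Y_{T-s}=\frac{(-1)^s\,B_s*X}{(M-T+1)\cdots(M-T+s)}.
\]

We split $\pm W_q$ into three parts according to $i$.
\begin{itemize}
\item The part with $i>T$ has operator norm $O(1/(qd_T))$. It contributes $O(1/q)$ to $\Lambda_{kd_T}$.
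\item On the part with $i=T$, the value of $\Lambda_{kd_T}$ tends to $\Lambda_k(\pm X)$, and each eigenvalue is $O(1/d_T)$.
\item The part with $i<T$ has dimension $O(d_T/q)$. Each $Y_i$ has zero diagonal, so the sum of the positive eigenvalues of this part tends to $\frac12\sum_{i<T}\|Y_i\|_1=\tau$.
\end{itemize}
Subadditivity gives $\Lambda_{kd_T}(\pm W_q)\le\Lambda_k(\pm X)+\tau+o(1)$. For the reverse inequality, take all positive eigenvalues of the third part and the $kd_T$ largest positive eigenvalues of the second. Discarding $O(d_T/q)$ of the latter leaves at most $kd_T$ eigenvalues and changes the sum by $O(1/q)$.
\end{proof}

\subsection{Proof of the bounds on $R(t,\lambda)$}

\begin{proof}(Theorem~\ref{thm:window})
Since $\Lambda_{\lambda m}\ge\Lambda_m$, the upper bound follows from Theorem~\ref{thm:main} and (\ref{eq:hLambda}). For the lower bounds, Lemma~\ref{lem:unweight} and the monotonicity of $\tb$ allow us to use real weighted adjacency matrices.

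Take $X$ from Lemma~\ref{lem:antipodal} and apply Lemma~\ref{lem:equalize} with $T=\lfloor\eps N\rfloor$. By (b),
\begin{equation}\label{eq:ratio}
\lim_{q\to\infty}\frac{\Lambda_{me_q}(W_q)}{\Lambda_{\lambda me_q}(-W_q)}\ \ge\ \frac{1-\eps+\tau}{\eps+\tau}\ =\ 1+\frac{1-2\eps}{\eps+\tau}\ >\ 1.
\end{equation}
With $M=T+1$ we have $\tb(G_q)\le2+O(\eps)$. Thus $R(t,\lambda)>1$ for all $t>2$.

Now let $t>4$. Fix $\beta$ with $2<\beta<t-2$, and take $M=T+\lceil\beta N/2\rceil$. Then $\tb(G_q)\le2+\beta+O(\eps)$, which is less than $t$ for small $\eps$. It remains to bound $\tau$.

Let $B^{*s}$ be the $s$-fold Schur power of $B$. Since $B/N$ is a correlation matrix, (c), (\ref{eq:schur}) and induction on $s$ give
\[
\|N^{-s}B^{*s}*X-2^{-s}X\|_1\le(1+2^{-1}+\ldots+2^{1-s})\,\eps\le2\eps.
\]
For an $s$-tuple of positions, the zero-one matrix recording whether $y_u$ and $y_v$ agree in all of them is a correlation matrix. The sum of these matrices over all tuples is $B^{*s}$, and the sum over the tuples without repetition is $B_s$. At most $s^2N^{s-1}\le s^2\eps N^s$ tuples have a repetition. Hence
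\[
N^{-s}\|B_s*X\|_1\le(2^{-s}+s^2\eps)(2+\eps)+2\eps.
\]
Since $M-T\ge\beta N/2$ and $\beta>2$,
\[
\tau\le\frac12\sum_{s\ge1}\Big(\frac2\beta\Big)^s\Big((2^{-s}+s^2\eps)(2+\eps)+2\eps\Big)=\frac1{\beta-1}+O(\eps),
\]
where the implied constant depends only on $\beta$. By (\ref{eq:ratio}), $R(t,\lambda)\ge\beta-O(\eps)$. Let $\eps\to0$ and then $\beta\to t-2$.
\end{proof}

\section{Performance of the bounds}\label{sec:performance}

\subsection{A quadratic gain}

Fix an integer $s\ge2$. Let $F$ be the join of a clique on $c=(s-1)^2r$ vertices and an independent set on $sr$ vertices. Its nonzero eigenvalues are $-1$, with multiplicity $c-1$, and the two roots $x>0>-y$ of $z^2-(c-1)z-csr$. As $r\to\infty$, we have $x/r\to s(s-1)$ and $y/r\to s-1$.

Let $G$ be the disjoint union of $s+1$ copies of $F$ and $b$ edges. We first take $r$ large and then take $b$ large. Since $x=y+c-1$, inequality (\ref{eq:squares}) applies with $m=s+1$ and $k=(s+1)c$. It gives
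\[
\sigma(A)\ge1+\frac{x^2}{y^2+c-1}\longrightarrow1+s^2.
\]
The earlier bounds for the same spectrum are all at most $s+2$.
\begin{itemize}
\item Every positive $\mu_i$ satisfies $1\le\mu_i/(-\mu_{n-i+1})\le x/y$. It follows that $h(A)=1+x/y$, which tends to $1+s$.
\item Since $x\le(s+1)y$, the strong {\sc Hoffman} bound is at most $s+2$.
\item The difference $\mathcal E_p^+-\mathcal E_p^-=(s+1)(x^p-y^p-c+1)$ vanishes at $p=1$ and does not depend on $b$, while $\mathcal E_p^\pm\ge b$. So the bounds of \cite{ETZ}, which include $1+S^+/S^-$, tend to $2$ as $b\to\infty$, uniformly on any range $0\le p\le p_0$. For $p>p_0>1$ we have $1\le\mathcal E_p^+/\mathcal E_p^-\le(x/y)^p$, so they are at most $1+(x/y)^{p_0/(p_0-1)}$. This is less than $s+2$ for large $p_0$.
\end{itemize}

\subsection{The largest possible gain}

This example has the largest possible order of improvement over $h$.

\begin{theorem}
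Every weighted adjacency matrix satisfies $\sigma(W)-1\le4\,(h(W)-1)^2$.
\end{theorem}

\begin{proof}
Let $\rho=1/(h(W)-1)$, and let $P$ be doubly stochastic with $P\mu=-\rho\mu$. Then $\rho\le1$. Put $t_{ij}=|\mu_j/\mu_i|$ if $\mu_i\mu_j<0$, and $t_{ij}=0$ otherwise. If $\mu_i\ne0$, then $\sum_jP_{ij}t_{ij}\ge\rho$. Since $\min\{t,t^2\}\ge\rho t-\rho^2/4$ for $t\ge0$, we get
\[
\sum_jP_{ij}\min\{1,t_{ij}\}\,t_{ij}\ge\tfrac34\rho^2.
\]
Scaling down the rows of $(P_{ij}\min\{1,t_{ij}\})$ therefore gives a nonnegative matrix $F$ with $F\mu=-\frac34\rho^2\mu$. Because $F_{ij}\le P_{ij}t_{ij}$, we have $F^T\mu=-\Gamma\mu$ for a diagonal matrix $\Gamma$ with entries in $[0,1]$.

The matrix $D_0=(F+F^T+\Gamma)/3$ is symmetric and nonnegative, has row sums at most $1$, and satisfies $D_0\mu=-\rho^2\mu/4$. The vector $v=\one-D_0\one$ is nonnegative and orthogonal to $\mu$. If $v\ne0$, add $vv^T/(\one^Tv)$ to $D_0$. The result is symmetric and doubly stochastic, and it still maps $\mu$ to $-\rho^2\mu/4$.
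\end{proof}

\section{Conclusions}

The generalized {\sc Hoffman} bound and the bound $1+S^+/S^-$ both follow from one relation, $D\mu=-\mu/(\tb-1)$ with $D$ symmetric and doubly stochastic. Theorem~\ref{thm:least} settles which monotone parameters can replace $\chi$ in (\ref{eq:WE}): they are exactly those that are at least $\tb$.

Two questions remain open. For $t>4$ we have determined $R(t,\lambda)$ only to within one, and we do not know whether it tends to $t-2$ as $\lambda\to\infty$. We also do not know the best lower bound on $\tb$ that depends only on the spectrum. It is not $\sigma$. For a single copy of the graph $F$ in Section~\ref{sec:performance}, $\sigma$ stays bounded as $r\to\infty$, whereas the strong {\sc Hoffman} bound does not.

\begin{thebibliography}{99}

\bibitem{AL}
T.~Ando and M.~Lin, \emph{Proof of a conjectured lower bound on the chromatic number of a graph}, Linear Algebra Appl. 485 (2015), 480--484.

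\bibitem{BJS}
I.~Balla, O.~Janzer and B.~Sudakov, \emph{On MaxCut and the Lov\'asz theta function}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{BS}
R.~B.~Bapat and V.~S.~Sunder, \emph{On majorization and Schur products}, Linear Algebra Appl. 72 (1985), 107--117.

\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{Bilu}
Y.~Bilu, \emph{Tales of Hoffman: Three extensions of Hoffman's bound on the graph chromatic number}, J. Combin. Theory Ser. B 96 (2006), 608--613.

\bibitem{CH}
G.~Coutinho and L.~Higino, \emph{A lifted entropy splitting lemma and applications}, arXiv:2610.40145, 2026.

\bibitem{CSZ}
G.~Coutinho, T.~J.~Spier and S.~Zhang, \emph{Conic programming to understand sums of squares of eigenvalues of graphs}, arXiv:2411.08184, 2024.

\bibitem{ETZ}
C.~Elphick, Q.~Tang and S.~Zhang, \emph{A spectral lower bound on chromatic numbers using $p$-energy}, arXiv:2504.01295, 2025.

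\bibitem{Hoffman}
A.~J.~Hoffman, \emph{On eigenvalues and colorings of graphs}, in: Graph Theory and its Applications, Academic Press, New York, 1970, 79--91.

\bibitem{KMS}
D.~Karger, R.~Motwani and M.~Sudan, \emph{Approximate graph coloring by semidefinite programming}, J. ACM 45 (1998), 246--265.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{MR}
L.~Man\v{c}inska and D.~E.~Roberson, \emph{Quantum homomorphisms}, J. Combin. Theory Ser. B 118 (2016), 228--267.

\bibitem{MRRW}
R.~McEliece, E.~Rodemich, H.~Rumsey and L.~Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory 23 (1977), 157--166.

\bibitem{Rudin}
W.~Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\bibitem{WE}
P.~Wocjan and C.~Elphick, \emph{New spectral bounds on the chromatic number encompassing all eigenvalues of the adjacency matrix}, Electron. J. Combin. 20(3) (2013), P39; arXiv:1209.3190.

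\bibitem{WJB}
P.~Wocjan, D.~Janzing and T.~Beth, \emph{Lower bound on the chromatic number by spectra of weighted adjacency matrices}, arXiv:cs/0112023, 2001.

\end{thebibliography}

\end{document}
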